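\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\K{\mathbb K}\def\F{\mathbb F}
\def\m{\mathfrak m}\def\g{\mathfrak g}
\def\cS{\mathcal S}\def\cL{\mathcal L}\def\cE{\mathcal E}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cD{\mathcal D}
\def\d{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title{Finite order equivalences and their Artin functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zaitsev, an equivalence of sufficiently high order $\beta(k)$ between formally equivalent germs of real-analytic sets agrees to order $k$ with a formal equivalence. We determine how fast $\beta$ can grow for real-analytic CR submanifolds. If the generic CR orbits are open, then $\beta(k)\le k+c$. If they have codimension one, then $\beta(k)\le Ck$, and arbitrarily large slopes occur. In every higher orbit codimension, $\beta$ can exceed any given function infinitely often. We also obtain bounds for families and for singular sets.
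\end{abstract}

\maketitle

\section{Introduction}

Zaitsev \cite{Z} proved that finite order equivalences of all orders between two families of real-analytic germs in $\C^N$ force the existence of a formal equivalence. More precisely, every equivalence of a sufficiently high order $\beta(k)$ can be corrected to a formal one without changing its terms of degree less than $k$. For submanifolds at points in general position, this had been shown by Baouendi, Rothschild and Zaitsev \cite{BRZ}, who also observed that $\beta(4)>4$ for the sphere. Neither theorem states a bound for $\beta$. The same is true of the strong approximation theorems in \cite{PR,Ke}. For finite families of \emph{holomorphic} ideals, an estimate with bounded loss of order appears in \cite[Theorem 6.5]{P}. For general polynomial equations, the Artin function need not have a linear bound \cite{R}.

Here we determine the possible growth of $\beta$ for real-analytic CR submanifolds, at arbitrary points and without nondegeneracy assumptions (Theorem~\ref{main}). The answer depends on the codimension $r$ of the generic CR orbits. The bound is $k+c$ for $r=0$, it is linear for $r=1$, and there is no bound for $r\ge2$. In particular, $\beta(k)=k+O(1)$ for every nonsingular real-analytic hypersurface. Theorem~\ref{fam} treats families and singular sets.

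The upper bounds have two ingredients. In \S\ref{ode} we derive differential equations along the CR orbits from Gabber's theorem on characteristic varieties. In \S\ref{plane} we estimate approximate solutions of such equations along a singular plane foliation. The examples in \S\ref{examples} show that the three cases are distinct and that the CR assumption cannot be dropped.

\section{Preliminaries}

\subsection{The Artin function}
We write $\m$ for the maximal ideal of the local ring under consideration and $\ord$ for the $\m$-adic order. Let $Z$ be the coordinates in $\C^N$, and let $(I_\alpha)$, $(I'_\alpha)$ be families of ideals in $\R[[\Re Z,\Im Z]]$. An invertible formal holomorphic map $\Phi$ of $(\C^N,0)$ is an \emph{equivalence of order $l$} between them if $\Phi^*I'_\alpha+\m^l=I_\alpha+\m^l$ for all $\alpha$. It is a \emph{formal equivalence} if $\Phi^*I'_\alpha=I_\alpha$ for all $\alpha$. Germs of real-analytic sets are identified with their ideals.

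\begin{Thm}[{\cite[Theorems 2.1 and 5.1]{Z}}]\label{Z}
Two families that are equivalent of every finite order are formally equivalent. For each $k$ there is then an $l$ such that every equivalence of order $l$ between them is congruent modulo $\m^k$ to a formal equivalence.
\end{Thm}

We denote the least such $l$ by $\beta(k)$ and call $\beta$ the \emph{Artin function}. Composing with one formal equivalence shows that $\beta$ depends only on the first family. We may therefore consider only self-equivalences.

For a germ $M$ of a real-analytic CR submanifold, let $r=r(M)$ be the minimal codimension in $M$ of the local CR orbits of points near $0$. Thus $r=0$ means that $M$ is of finite type at generic points, though possibly not at $0$. We refer to \cite{BRZ} for the CR terminology.

\begin{Thm}\label{main}
Let $M$ denote a germ at $0$ of a real-analytic CR submanifold.
\begin{enumerate}
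\item[(i)] If $r=0$, there is $c$ such that $\beta(k)\le k+c$ for all $k$.
\item[(ii)] If $r=1$, there is $C$ such that $\beta(k)\le Ck$ for all $k\ge1$. For every $p$, some real-algebraic generic $M\subset\C^3$ with $r=1$ has $\beta(k)>pk$ for all $k\ge3$.
\item[(iii)] For every $r\ge2$ and every $F\colon\N\to\N$, some generic $M\subset\C^{r+2}$ with $r(M)=r$ has $\beta(k)>F(k)$ for infinitely many $k$.
\end{enumerate}
\end{Thm}

The bound in (i) is optimal up to the value of $c$. Indeed, let $0<\dim M<2N$ and $k\ge3$. Adding to the identity a homogeneous map of degree $k-1$ that does not preserve $T_0M$ shows that $\beta(k)\ge k$. A nonsingular hypersurface either has $r=0$ or is equivalent to a real hyperplane, for which $\beta(k)\le k$.

\begin{Thm}\label{fam}
\begin{enumerate}
\item[(i)] Every finite family of real-analytic CR submanifolds with $r=0$ satisfies $\beta(k)\le k+c$ for some $c$.
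\item[(ii)] Let $S$ be an irreducible real-analytic germ, possibly singular. Suppose that at some points arbitrarily close to $0$ it is a generic, finitely nondegenerate submanifold of finite type and of dimension $\dim S$. Then every family of ideals that includes the ideal of $S$ satisfies $\beta(k)\le Ck$ for some $C$. If $\dim S=2N-1$, it satisfies $\beta(k)\le k+c$ for some $c$.
\end{enumerate}
\end{Thm}

Below, the constants $c$, $C$, $k_0$ may change from line to line. They never depend on $k$ or $l$.

\subsection{Three standard facts}
Let $A,B$ be finite modules over a formal power series ring over $\C$.

(C) \emph{Chevalley's lemma.} If $V_1\supset V_2\supset\cdots$ are nonempty closed real affine subspaces of $A$, then $V=\bigcap V_l$ is nonempty, and for every $k$ there is $l$ with $V_l\subset V+\m^kA$. This holds because the images of the $V_l$ in each $A/\m^kA$ stabilize, and the stable images project onto one another.

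(AR) \emph{The Artin--Rees lemma.} For a homomorphism $\varphi\colon A\to B$ there is $c$ with $\varphi^{-1}(\m^lB)\subset\ker\varphi+\m^{l-c}A$ for all $l\ge c$.

(J) If a formal map $\varphi\colon(\C^d,0)\to(\C^N,0)$ has a nonzero $N\times N$ Jacobian minor $\Delta$, then $\ord(f\circ\varphi)\le(1+\ord\Delta)\ord f$. Indeed, Cramer's rule gives $\ord((\d_jf)\circ\varphi)\ge\ord(f\circ\varphi)-1-\ord\Delta$, and one applies this $\ord f$ times.

\subsection{Reduction to vector fields}
Let $\Theta_k$ be the module of formal fields $X=\sum a_j(Z)\d_{Z_j}$ with all $a_j\in\m^k$, and let $\Theta=\Theta_1$. For a given family put
$$\g_l=\{X\in\Theta:(X+\bar X)I_\alpha\subset I_\alpha+\m^l\text{ for all }\alpha\},\qquad \g=\bigcap_l\g_l .$$
These are real vector spaces, and $\Theta_l\subset\g_l$. Since ideals are closed, $\g$ consists of the $X$ for which $X+\bar X$ preserves every $I_\alpha$. By (C), for every $k_0$ we have
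\begin{equation}\label{chev}
\g_l=\g+(\g_l\cap\Theta_{k_0})\quad\text{for all large }l.
\end{equation}

\begin{Lem}\label{lin}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $l\ge\beta(2)$ and $\g_l\subset\g+\Theta_k$, then $\beta(k)\le l$.
\item[(ii)] If $\g_l\cap\Theta_2\not\subset\g+\Theta_k$, then $\beta(k)>l$.
\end{enumerate}
\end{Lem}

\begin{proof}
The exponential is a bijection from $\Theta_2$ onto the maps tangent to the identity. Both it and its inverse respect congruence modulo $\m^k$. Modulo $\m^l$, the nilpotent operator $X+\bar X$ and the operator $(\exp X)^*$ are polynomials in each other. Hence $\exp X$ is a self-equivalence of order $l$ if and only if $X\in\g_l$. This gives (ii).

For (i), let $\Phi$ be a self-equivalence of order $l$. Choose a formal self-equivalence $\Psi$ with the same linear part. Then $\Phi=\Psi\circ\exp X$ with $X\in\g_l\cap\Theta_2$. If $Y\in\g$ and $X-Y\in\Theta_k$, then $\Psi\circ\exp Y$ is the required formal equivalence.
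\end{proof}

\section{Differential equations along CR orbits}\label{ode}

Let $S$ be an irreducible real-analytic germ of positive dimension, with ideal generated by real functions $\rho^j(Z,\bar Z)$. Its complexification $\cS=\{\rho^j(Z,\zeta)=0\}$ is irreducible. Let $R$ be the local ring of $\cS$, let $K$ be its fraction field, and put $\widehat K=K\otimes_R\widehat R$.

Let $T$ be the $K$-space of meromorphic vector fields on $\cS$. Let $T'$ and $T''$ be the subspaces annihilating $\zeta$ and $Z$ respectively. Let $\cL\subset T$ be the smallest $K$-subspace that contains both and is closed under brackets. For a CR submanifold, $\cL$ has codimension $r$ by Nagano's theorem (see \cite[\S2]{BRZ}). Finally, let $\cE\subset K^N$ be the smallest $T''$-stable subspace containing the rows $\rho^j_Z$.

Write $a$ for the column of coefficients of $X\in\Theta$. Then $X$ belongs to the space $\g_l$ of $S$ if and only if
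$$e^j(X):=\rho^j_Z\,a(Z)+\rho^j_\zeta\,\bar a(\zeta)\in\m^l\widehat R\quad\text{for all }j.$$

We use the following theorem of Gabber \cite{G}. \emph{Let $\cD$ be an $\N$-filtered ring such that $\gr\cD$ is a commutative Noetherian $\mathbb Q$-algebra, and let $\cN$ be a finitely generated $\cD$-module with a good filtration. Then the radical of the annihilator of $\gr\cN$ is closed under the Poisson bracket.} This radical, the characteristic ideal, does not depend on the good filtration.

The next statement is related to the finite-dimensionality theorem of \cite{BER}. For the use of characteristic varieties in such questions, compare \cite{Kr}.

\begin{Pro}\label{eq}
Let $\mu\in\cE\cap R^N$ and $\xi\in\cL$. There are a constant $c$ and an operator $P=\sum_{i=0}^mp_i\xi^i$, with $p_i\in R$ and $p_m\ne0$, such that $P(\mu a)\in\m^{l-c}\widehat R$ for all $l\ge c$ and $X\in\g_l$.
\end{Pro}

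\begin{proof}
Let $\cD$ be the ring of operators on $\widehat K$ generated by $K$ and $\cL$, filtered by the number of factors from $\cL$. Then $\gr\cD$ is a quotient of the symmetric algebra of $\cL$ over $K$. Consider the $\cD$-module of all $\R$-linear maps $\Theta\to\widehat K$, modulo the submodule generated by the $e^j$. Let $\cN$ be its submodule generated by the classes of the maps $X\mapsto\rho^j_Za$.

The classes of $X\mapsto\nu a$ with $\nu\in\cE$ form a finite-dimensional $K$-space $U$. Since $T''$ annihilates $a(Z)$, we have $T''U\subset U$ and $\cN=\cD U$. The good filtration generated by $U$ shows that the symbols of $T''$ lie in the characteristic ideal of $\cN$.

The module $\cN$ is also generated by the classes of $\rho^j_\zeta\bar a$, so the same holds for $T'$. By Gabber's theorem, the characteristic ideal contains the symbols of all of $\cL$. Thus $\gr\cN$ is annihilated by a power of the ideal of elements of positive degree, and $\dim_K\cN<\infty$.

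The classes of the $\xi^i(\mu a)$ are therefore linearly dependent. This gives an identity $\sum p_i\xi^i(\mu a)=\sum Q_je^j(X)$ with $Q_j\in\cD$ independent of $X$. After clearing denominators, $p_i\in R$ and each $Q_j$ is an $R$-linear combination of products of derivations of $R$. Each derivation lowers the order by at most one.
\end{proof}

Now let $S=M$ be a CR submanifold. We may assume that $M$ is generic in a coordinate subspace $V\subset\C^N$ with coordinates $z$. Then $\cS$ is smooth, it has coordinates $(z,\chi)$, and $T''$ is spanned by the $\d_{\chi_j}$.

If a space of rows over $K$ is stable under the $\d_{\chi_j}$, its reduced echelon basis is independent of $\chi$. Indeed, the derivatives of the basis rows lie in the space and vanish in all pivot positions. Hence $\cE$ has a basis $\mu_1,\dots,\mu_s$ with entries in $\C\{z\}$. It defines a $\C[[Z]]$-linear map
\begin{equation}\label{mu}
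\mu\colon\Theta\to\C[[z]]^s,\quad \mu(X)=(\mu_ia|_V)_i,\qquad\text{with }\ker\mu\subset\g .
\end{equation}
The inclusion holds because $\mu(X)=0$ forces $\rho^j_Za$, and hence its conjugate, to vanish on $\cS$.

\section{Differential operators along plane foliations}\label{plane}

In this section $\cO=\C[[x,y]]$ and $L$ is a holomorphic vector field on $(\C^2,0)$ with coprime coefficients. We fix $P=\sum_{i=0}^mp_iL^i$ with $p_i\in\cO$ and $p_m\ne0$. An irreducible $g\in\cO$ is \emph{invariant} if $Lg\in(g)$.

\begin{Lem}\label{div}
Let $G$ be a product of invariant irreducible series. There are $k_0,c$ such that $\ord u\ge k_0$ and $Pu\in\m^l$ imply $u\in(G)+\m^{l-c}$.
\end{Lem}

\begin{proof}
Enlarging $c$, we need only consider large $l$. First let $G=g$ be irreducible, of order $\nu$. Dividing $P$ by a power of $g$, we may assume that some $p_i\notin(g)$. Let $\C[[t]]$ be the normalization of $\cO/(g)$. Then $L$ induces $\varphi(t)\d_t$ with $\varphi\neq0$, and $P$ induces a nonzero ordinary differential operator.

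Its indicial polynomial has finitely many roots, so $\ord_tPu=\ord_tu+\mathrm{const}$ whenever $\ord_tu$ is large. Hence $\ord_tu\ge l\nu-c$. By the existence of the conductor, $\m^j(\cO/(g))\supset t^{j\nu+c}\C[[t]]$ for all $j$. This proves the irreducible case.

If $G=G_1g$, induction gives $u\equiv G_1u_1$ modulo $\m^{l-c}$. We have $P(G_1u_1)=G_1P_1u_1$, where $P_1=\sum p_i(L+LG_1/G_1)^i$ is an operator of the same kind. So $P_1u_1\in\m^{l-c}$ with a larger $c$. Also $\ord u_1$ is large when $k_0$ and $l$ are. Now apply the irreducible case to $P_1$ and $u_1$.
\end{proof}

\begin{Pro}\label{int}
Suppose that there are $u_n\in\cO$ of finite orders $k_n\to\infty$ such that $Pu_n\in\m^{l_n}$ and $l_n/k_n\to\infty$. Then $Lh=0$ for some nonconstant $h\in\cO$.
\end{Pro}

\begin{proof}
We may assume that $L(0)=0$, so that $L$ preserves every $\m^j$. By truncation, we may assume that the $u_n$ are polynomials. Put $W_n=(l_n/k_n)^{1/2}$. Throughout, $n$ is large and $O(1)$ means bounded in $n$.

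By Seidenberg's theorem \cite{S} (see also \cite{MM}), there is a nonempty composition $\sigma$ of point blow-ups, with exceptional divisor $E$, after which all singular points of the foliation are reduced. At such a point the eigenvalues are not both zero. Exactly two formal invariant curves pass through it, and they are smooth and transversal.

\smallskip
\emph{Step 1: an indicial equation.}
Fix a point $p$ of a component $D$ of $E$. Suppose that, in formal coordinates $(s,t)$ at $p$ with $D=\{s=0\}$, the lift of $L$ is a meromorphic multiple of
$$L_0=a\,s\d_s+b\,t\d_t,\qquad (a_0,b_0):=(a(0),b(0))\ne(0,0).$$
Then $\delta P=\sum q_\nu L_0^\nu$, where $\delta\ne0$ and the $q_\nu$ lie in $\C[[s,t]]$, and some $q_\nu\neq0$.

For $w\ge0$, order the exponents $(i,j)$ lexicographically by $(i+wj,j)$. Let $\ini_wf$ be the least exponent occurring in $f$. The exponent $\epsilon=\min_\nu\ini_wq_\nu$ takes finitely many values as $w$ varies, by Dickson's lemma. If $\ini_wf=(i,j)$, then $\ini_w(\delta Pf)=(i,j)+\epsilon$ unless $a_0i+b_0j$ is a root of $\sum_\nu q_{\nu,\epsilon}\theta^\nu$. Here $q_{\nu,\epsilon}$ is the coefficient of $q_\nu$ at $\epsilon$, so this polynomial in $\theta$ is nonzero.

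Take $f=u_n\circ\sigma$ and $w\le W_n$. By (J), the weight of $(i,j)+\epsilon$ is $O(W_nk_n)=o(l_n)$. But $s^{l_n}$ divides $\delta Pf$. So $a_0i+b_0j$ lies in a fixed finite set. Since $i\ge k_n\to\infty$, we obtain $b_0\ne0$ and
\begin{equation}\label{ind}
j=\lambda i+O(1)\quad\text{for }(i,j)=\ini_w(u_n\circ\sigma),\quad0\le w\le W_n,
\end{equation}
where $\lambda=\lambda(D,p)=-a_0/b_0$. As a limit of ratios $j/i$, the number $\lambda$ is real and nonnegative.

At a general point of a noninvariant component one could take $L_0=s\d_s$, which has $b_0=0$. Hence $E$ is invariant. Consequently \eqref{ind} applies at every singular point, with the two invariant curves as axes. At each singular point that is not a corner of $E$, the curve $t=0$ is the strict transform of an invariant curve of $L$. Denote these curves by $g_1,\dots,g_q$. The field $L$ has no other invariant irreducible curves.

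\smallskip
\emph{Step 2: almost all factors of $u_n$ are close to the $g_\alpha$.}
Let $v_D$ be the order of $u_n\circ\sigma$ along $D$, and let $C_n$ be the strict transform of the divisor of $u_n$. Let $j(D,p)$ be the intersection number at $p$ of $D$ with $\operatorname{div}(u_n\circ\sigma)-v_DD$. Then $\ini_0(u_n\circ\sigma)=(v_D,j(D,p))$ and
$$\sum_{p\in D}j(D,p)=-v_D\,D^2,\qquad \sum_{p\in D\text{ singular}}\lambda(D,p)=-D^2 .$$
The second identity is the Camacho--Sad index formula \cite{CS}, since the index of $D$ at $p$ is $a_0/b_0$. By \eqref{ind}, the regular points of the foliation contribute $O(1)$ to $C_n\cdot E$.

At a corner $p\in D\cap D'$ we have $\lambda=\lambda(D,p)>0$ and $\lambda(D',p)=1/\lambda$. So \eqref{ind} gives
$$v_{D'}+(C_n\cdot D)_p=\lambda v_D+O(1),\qquad v_D+(C_n\cdot D')_p=v_{D'}/\lambda+O(1).$$
Hence $(C_n\cdot D)_p+\lambda(C_n\cdot D')_p=O(1)$.

Finally, let $p\in D$ be the singular point belonging to $g_\alpha$. Let $\varphi$ be an irreducible factor of $u_n$ whose strict transform passes through $p$. Let $d$ and $d'\le\infty$ be the intersection numbers of this transform with $s=0$ and $t=0$. Call $\varphi$ \emph{close to $g_\alpha$} if $d'>W_nd$.

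The Newton polygon of an irreducible series has at most one compact edge. So the transform has $\ini_0=(0,d)$, while its $\ini_{W_n}$ is $(0,d)$ if $\varphi$ is close and $(d',0)$ otherwise. Subtracting the relations \eqref{ind} for $w=0$ and $w=W_n$ gives $\sum(d+\lambda d')=O(1)$. The sum runs over the factors through $p$ that are not close, counted with multiplicity.

For any factor $\varphi$ with strict transform $\tilde\varphi$ we have $\ord\varphi=\sum_Dm_D(\tilde\varphi\cdot D)$, where $m_D$ is the order of $\m$ along $D$. We conclude that the factors of $u_n$ that are close to no $g_\alpha$ have bounded total order.

\smallskip
\emph{Step 3: removing the close factors.}
Choose $x,y$ so that no $g_\alpha$ is tangent to $x=0$. A factor $\varphi$ close to $g=g_\alpha$ has the same tangent as $g$. We may therefore take both to be Weierstrass polynomials in $y$ of degree equal to their order. Then $\deg\varphi=d\deg g$, and their intersection number is at least $d'>W_nd$.

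It follows that each Puiseux root $\eta$ of $\varphi$ satisfies $\ord_x(\eta-\eta')>W_n/(\deg g)^2$ for some root $\eta'$ of $g$. This root $\eta'$ is unique because $n$ is large. By Galois symmetry, each root of $g$ arises exactly $d$ times. Thus
$$\frac{g^d}{\varphi}=\prod_\eta\Big(1+\frac{\eta-\eta'}{y-\eta}\Big).$$
Extend $\ord$ as a valuation to quotients and to fractional powers of $x$. Since $\ord(y-\eta)=1$, we get $\ord(g^d/\varphi-1)\ge W_n/(\deg g)^2-1$.

Replace every close factor of $u_n$ by the corresponding $g^d$. The result is a series $u_n'\prod g_\alpha^{e_{n,\alpha}}$, with $u'_n\in\cO$ and $e_n\in\N^q$. Its difference from $u_n$ has order at least $k_n+A_n$, where $A_n\to\infty$. Put
$$\kappa(e)=\sum e_\alpha Lg_\alpha/g_\alpha,\qquad P_e=\sum p_i(L+\kappa(e))^i .$$
Applying $P$ and dividing by $\prod g_\alpha^{e_{n,\alpha}}$, we obtain
\begin{equation}\label{tw}
\ord u_n'=O(1),\qquad \ord P_{e_n}u_n'\to\infty,\qquad |e_n|\to\infty .
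\end{equation}

\emph{Step 4: passing to a limit.}
Pass to a subsequence with $|e_{n+1}|-|e_n|\to\infty$. As in \cite{BDLD}, we use the ultrapower $\K$ of $\C$ with respect to a nonprincipal ultrafilter on $\N$. It is an algebraically closed field. For $i=0,\dots,m$, the sequences $(e_{n+i})_n$ and $(u'_{n+i})_n$ define, coefficientwise, elements $e^{(i)}\in\K^q$ and $u^{(i)}\in\K[[x,y]]$. By \eqref{tw}, $u^{(i)}\ne0$ and $P_{e^{(i)}}u^{(i)}=0$.

Let $\F$ be the fraction field of $\K[[x,y]]$. The differential module $\F[L]/\F[L]P$ has dimension $m$. The assignment $1\mapsto u^{(i)}$ maps it onto the simple module $\F$ on which $L$ acts by $L+\kappa(e^{(i)})$. By the Jordan--H\"older theorem, two of these $m+1$ simple modules are isomorphic. This means that $\kappa(e^{(i)}-e^{(j)})=Lf/f$ for some $i\ne j$ and $f\in\F^*$.

Since $Lf/f$ is a power series, all irreducible factors of $f$ are invariant. The reduction $\sigma$, and with it the list of invariant curves, is unchanged over $\K$. So $f$ is a unit times $\prod g_\alpha^{d_\alpha}$ with $d\in\Z^q$. Taking the logarithm of the unit, normalized at $0$, gives
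\begin{equation}\label{log}
\kappa(e^{(i)}-e^{(j)}-d)\in L(\K[[x,y]]).
\end{equation}

The decreasing subspaces $\Lambda_\nu=\{e\in\C^q:\kappa(e)\in L(\cO)+\m^\nu\}$ stabilize at some $\nu_0$. By (C), $\kappa(\Lambda_{\nu_0})\subset L(\cO)$. Modulo $\m^{\nu_0}$, the relation \eqref{log} involves finitely many coefficients. Hence $e=e_{n+i}-e_{n+j}-d\in\Lambda_{\nu_0}$ for infinitely many $n$. For large $n$ this integer vector is nonzero.

Write $\kappa(e)=Lv$ with $v\in\cO$. Then $h=\exp(-v)\prod g_\alpha^{e_\alpha}$ is nonconstant and $Lh=0$. If $e$ had entries of both signs, the levels of $h$ would give infinitely many invariant curves through $0$. Therefore $h$ or $1/h$ lies in $\cO$.
\end{proof}

\section{Open orbits, families and singular sets}\label{zero}

We return to the notation of \S\ref{ode}. Let $v$ be the order along an exceptional prime divisor of the normalized blow-up of $\cS$ at $0$. If $\cS$ is smooth, then $v=\ord$.

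\begin{Lem}\label{euler}
Suppose that $\cL=T$, and let $\mu\in\cE\cap R^N$. There are $k_0,c$ such that $v(\mu a)\ge l\,v(\m)-c$ for all $X\in\g_l\cap\Theta_{k_0}$.
\end{Lem}

\begin{proof}
At a general point of the divisor choose local coordinates $(t,y)$ that belong to $K$ and in which the divisor is $t=0$. Apply Proposition~\ref{eq} to $\xi=t\d_t$, and let $\epsilon=\min v(p_i)$. If $f=t^jf_0(y)+O(t^{j+1})$, then
$$Pf=t^{j+\epsilon}f_0(y)\sum_i(t^{-\epsilon}p_i)(0,y)\,j^i+O(t^{j+\epsilon+1}).$$
The sum is a nonzero function of $y$ for all $j\ge k_0$, if $k_0$ is large. So $v(Pf)=v(f)+\epsilon$ whenever $v(f)\ge k_0$. Take $f=\mu a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and Theorem~\ref{fam}]
For a finite family of CR submanifolds with $r=0$, we may discard the members equal to $\{0\}$. Let $\mu$ be the direct sum of the maps \eqref{mu} of the remaining members. Its kernel lies in the space $\g$ of the family. By Lemma~\ref{euler},
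\begin{equation}\label{est}
\ord\mu(X)\ge l-c\quad\text{for }X\in\g_l\cap\Theta_{k_0}.
\end{equation}
By (AR) and \eqref{chev}, $\g_l\subset\g+\Theta_{l-c}$ for large $l$. Lemma~\ref{lin} gives $\beta(k)\le k+c$.

Now let $S$ be as in Theorem~\ref{fam}(ii). The assumptions are open rank conditions, so they hold generically on $\cS$. They say that $Z\colon\cS\to\C^N$ has generic rank $N$, that $\cE=K^N$, and that $\cL=T$. The space $\g_l$ of the family is contained in that of $S$. Hence Lemma~\ref{euler} gives $v(a_j)\ge l\,v(\m)-c$ for all $j$ and all $X\in\g_l\cap\Theta_{k_0}$. Applying (J) to $(t,y)\mapsto Z$ gives $v(a_j)\le C\ord a_j$. So \eqref{chev} and Lemma~\ref{lin} yield a linear bound.

If $\dim S=2N-1$, the ideal of $S$ is generated by one real function. Its initial form is real and nonconstant, so it has an irreducible factor involving $\zeta$. No nonzero polynomial in $Z$ vanishes on the corresponding component of the tangent cone of $\cS$. For a divisor lying over that component, $v(f)=v(\m)\ord f$ for all $f\in\C[[Z]]$. Hence $\ord a_j\ge l-c$, and $\beta(k)\le k+c$.
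\end{proof}

\section{Orbits of codimension one}

We prove the upper bound in Theorem~\ref{main}(ii). If $\dim V=1$, then $M$ is equivalent to a real line and $\beta(k)\le k$. So assume that $\dim V\ge2$.

The hyperplane $\cL\subset T$ contains the $\d_{\chi_j}$ and is stable under them. By the echelon argument of \S\ref{ode}, $\cL=\ker\omega$ for an integrable holomorphic $1$-form $\omega$ on $(V,0)$. We take its coefficients to have no common factor.

Let $\xi$ be a holomorphic field on $V$ with $\omega(\xi)=0$. Take a suitable Taylor coefficient in $\chi$ in Proposition~\ref{eq}. For each component $f$ of $\mu(X)$ we obtain an operator, independent of $X$, with
\begin{equation}\label{P}
\sum_{i=0}^mp_i\xi^if\in\m^{l-c}\quad\text{for }X\in\g_l,\qquad p_i\in\C\{z\},\quad p_m\ne0 .
\end{equation}
Let $\mathbf e$ be the Euler field of $V$. If $\omega(\mathbf e)=0$, take $\xi=\mathbf e$. The proof of Lemma~\ref{euler} then gives \eqref{est}, and we are done. So assume that $\omega(\mathbf e)\ne0$.

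\subsection{Plane sections}
Choose generic linear coordinates $z=(z_1,z')$. Then $\omega(\mathbf e)$ does not vanish identically on the $z_1$-axis and is coprime to $\omega(\d_{z_1})$. We use the field
$$\xi=\omega(\mathbf e)\d_{z_1}-\omega(\d_{z_1})\mathbf e .$$
It is tangent to every plane $\Pi$ parametrized by $(x,y)\mapsto(x,y\theta)$. If $\omega|_\Pi=A_0dx+B_0dy$, then $\xi|_\Pi=yL$ with $L=B_0\d_x-A_0\d_y$.

For general $\theta$, the series $A_0$ and $B_0$ are coprime. Indeed, a resultant shows that the ideal $(\omega(\mathbf e),\omega(\d_{z_1}))$ contains a nonzero series in $z'$. So the only possible common irreducible factor is $y$. But $y$ does not divide $\omega(\mathbf e)|_\Pi=xA_0+yB_0$.

For general $\theta$ we also have $p_m|_\Pi\ne0$, so \eqref{P} restricts to an operator as in \S\ref{plane}. Given countably many series in $z$, we can moreover choose $\theta$ so that restriction to $\Pi$ preserves all their orders.

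\subsection{The case without a first integral}
Suppose that $dh\wedge\omega=0$ has no nonconstant solution in $\C[[z]]$. We claim that
$$\ord\mu(X)\ge l/C\quad\text{for }X\in\g_l\cap\Theta_{k_0},$$
with suitable $k_0,C$. The linear bound then follows from (AR), \eqref{chev} and Lemma~\ref{lin}, as before.

If the claim fails, there are $X_n\in\g_{l_n}\cap\Theta_n$ with $\ord\mu(X_n)<l_n/n$. Along a subsequence, this order is attained by a fixed component. Restrict that component to a suitable plane $\Pi$. Proposition~\ref{int} gives a nonconstant $h_0\in\cO$ with $Lh_0=0$. We extend $h_0$ to $V$, following the idea of the extension theorem of Mattei and Moussu \cite{MM}.

Take linear coordinates $(x,y,t)$ with $\Pi=\{t=0\}$, and write $\omega=A\,dx+B\,dy+\sum C_i\,dt_i$. After a linear change in $(x,y)$, both $A_0$ and $B_0$ are nonzero. The derivations
$$\xi_0=\d_y-(B/A)\d_x,\qquad \xi_i=\d_{t_i}-(C_i/A)\d_x\quad(i\ge1)$$
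of $\cO[1/A_0][[t]]$ commute, by integrability. Hence this ring contains a unique $h$ with $h|_{t=0}=h_0$ and $\xi_ih=0$ for $i\ge1$. The series $\xi_0h$ solves the same equations with initial value zero, so it vanishes. Thus $dh\wedge\omega=0$.

Exchanging $x$ and $y$ gives such an extension in $\cO[1/B_0][[t]]$. The two extensions coincide, by uniqueness over the fraction field of $\cO$. Since $\cO[1/A_0]\cap\cO[1/B_0]=\cO$, we get $h\in\C[[z]]$, a contradiction.

\subsection{The case with a first integral}
Suppose that $dh\wedge\omega=0$ with $0\ne h\in\m\subset\C[[z]]$. Then $T'$ annihilates $h$, so $h(z)=h'(\zeta)$ on $\cS$ for some formal series $h'$. One of $h+\bar h'$ and $i(h-\bar h')$ is nonzero on $V$, and we replace $h$ by it. Now $h(z)=\bar h(\zeta)$ on $\cS$. So $h$ is still annihilated by $\cL$, and
\begin{equation}\label{hX}
e^j(hX)=h\,e^j(X).
\end{equation}
By the Artin--Rees lemma for the ideal $(h)$, some power $H$ of $h$ satisfies $\mu(\Theta)\cap H\C[[z]]^s\subset h\,\mu(\Theta)$. We claim that, for suitable $k_0,c$, every component $f$ of $\mu(X)$ satisfies
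\begin{equation}\label{H}
f\in(H)+\m^{l-c}\quad\text{for }X\in\g_l\cap\Theta_{k_0}.
\end{equation}

Otherwise, for infinitely many $n$, there are $X_n\in\g_{l_n}\cap\Theta_n$ such that a fixed component $f_n$ of $\mu(X_n)$ is not in $(H)+\m^{l_n-n}$. As the coordinates are generic, we may assume that $H$ has order $\ord H$ on the $z_1$-axis. A series then lies in $(H)+\m^j$ if and only if its Weierstrass remainder modulo $H$ lies in $\m^j$. The same holds on $\Pi$, and division commutes with restriction.

Choose $\Pi$ so that the orders of the remainders of all $f_n$ are preserved. Then $f_n|_\Pi\notin(H|_\Pi)+\m^{l_n-n}$. But $L(H|_\Pi)=0$, so the irreducible factors of $H|_\Pi$ are invariant. This contradicts \eqref{P} and Lemma~\ref{div}, and \eqref{H} is proved.

The kernel of $\Theta\to(\C[[z]]/(H))^s$ lies in $h\Theta+\ker\mu$. By \eqref{H}, (AR) and \eqref{chev}, for $l\ge l_0$ every $X\in\g_l$ has the form $Y+hX_1+X_2$ with $Y\in\g$, $X_1\in\Theta$ and $X_2\in\Theta_{l-c}$. Then $hX_1\in\g_{l-c}$, so \eqref{hX} gives $X_1\in\g_{l-c-\ord h}$. With a larger $c$ we obtain
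$$\g_l\subset\g+h\,\g_{l-c}+\Theta_{l-c}\qquad(l\ge l_0).$$
Since $h\g\subset\g$, iterating $k$ times gives $\g_l\subset\g+\Theta_k$ for $l\ge(c+1)k+l_0$. Lemma~\ref{lin} completes the proof. \qed

\section{Submanifolds with large Artin functions}\label{examples}

Let $(z,w,u)\in\C\times\C\times\C^r$. Let $h(z,u)$ be holomorphic, with $h(0,u)\equiv0$ and $h_z(0,u)\not\equiv0$. Consider the generic submanifold
$$M_h=\{\Im w=|h(z,u)|^2,\ \Im u=0\}.$$
Its slices $u=\mathrm{const}$ are Levi nondegenerate at generic points, so $r(M_h)=r$.

\begin{Lem}\label{Mh}
\begin{enumerate}
\item[(i)] Let $a\in\m\subset\C[[z,u]]$, $\gamma\in\C[[u]]$ and $\theta\in\R[[u]]$ satisfy $ah_z-\gamma-i\theta h\in\m^l$. Then $a\d_z+2i\bar\gamma(u)h\,\d_w\in\g_l$.
\item[(ii)] Let $X=a\d_z+b\d_w+\sum d_j\d_{u_j}\in\g$. Then the $d_j(z,0,u)$ do not depend on $z$, and
\begin{equation}\label{rel}
\bar h_z(0,u)\Big(ah_z+\sum d_jh_{u_j}\Big)\Big|_{w=0}=c_0(u)+c_1(u)h+c_2(u)h^2
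\end{equation}
with $c_i\in\C[[u]]$. If $c_0=0$, then $a(0,0,u)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), apply $X+\bar X$ to $\Im w-|h|^2$. For real $u$ and modulo $\m^l$, the result is $2\Re(\bar\gamma h)-2\Re(\bar h(\gamma+i\theta h))=0$.

For (ii), put $A=Xh$. On the complexification $w=\tau+2ih(z,u)\bar h(\chi,u)$ we have $d_j(z,w,u)=\bar d_j(\chi,\tau,u)$ and
$$b(z,w,u)-\bar b(\chi,\tau,u)=2i\big(A(z,w,u)\bar h(\chi,u)+\bar A(\chi,\tau,u)h(z,u)\big).$$
Setting $\chi=\tau=0$ gives the assertion about $d_j$. The $\tau$-derivative of the last identity at $\chi=\tau=0$ shows that $b_w(z,0,u)\in\C[[u]]+\C[[u]]h$. The $\chi$-derivative there then gives \eqref{rel}. Finally, setting $z=0$ in \eqref{rel} gives $c_0=\bar h_z(0,u)h_z(0,u)a(0,0,u)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}(ii)]
We may assume that $p\ge3$ is an integer. Take $r=1$ and $h=uz-z^{p+1}/(p+1)$. Substitute $u=z^p$ in \eqref{rel}. Then $h_z=0$, $h_u=z$, and $h$ is a constant multiple of $z^{p+1}$. Only $c_0$ contributes exponents divisible by $p$, so $c_0=0$. Thus $a(0,0,u)=0$ for every field in $\g$.

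For $k\ge3$, take $\gamma=u^k$, $\theta=0$ and $a=(u^k-z^{pk})/(u-z^p)$ in Lemma~\ref{Mh}(i). We get a field in $\g_{pk}\cap\Theta_2$ with $a(0,u)=u^{k-1}$. It is not in $\g+\Theta_k$, so $\beta(k)>pk$ by Lemma~\ref{lin}(ii).
\end{proof}

The remaining examples adapt the construction of Osgood \cite{O} and Gabrielov \cite{Ga}, with a lacunary series in place of the exponential. Given $F$, choose integers $3\le k_1<k_2<\cdots$ with $k_{j+1}/k_j\to\infty$ and $k_{j+1}\ge\max(F(k_j),F(k_j+1))$. Put
$$\psi(z)=z^2/2+\sum_jz^{k_j},$$
and let $\psi_j$ be its Taylor polynomial of degree $k_j$.

The series $z,\psi,\psi'$ are algebraically independent, by the classical gap argument. Suppose that $Q(z,\psi,\psi')=0$, where $Q$ has top homogeneous part $Q_d\ne0$, of degree $d\ge1$, in its last two variables. The polynomial $Q(z,\psi_j,\psi_j')$ has degree $O(k_j)$ and order at least $k_{j+1}-1$. So it vanishes for large $j$. It differs from $z^{d(k_j-1)}Q_d(z,z,k_j)$ by terms of degree at most $(d-1)k_j+k_{j-1}+O(1)$. Hence $Q_d(z,z,k_j)=0$ for all large $j$. By homogeneity $Q_d=0$, a contradiction.

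\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Take
$$h=u_1\psi(z)+(u_2-zu_1)\psi'(z),\qquad\text{so that}\quad h_z=(u_2-zu_1)\psi''(z).$$
Substitute $u_2=zu_1$ in \eqref{rel}. Then $h_z=0$, $h=u_1\psi$, $h_{u_1}=\psi-z\psi'$ and $h_{u_2}=\psi'$. The coefficient of each monomial in $u_1,u_3,\dots,u_r$ is a linear relation among $1,\psi,\psi^2,\psi'$ over $\C[z]$. Hence $c_0=0$, and again $a(0,0,u)=0$ for every field in $\g$.

Let $k=k_j$, $\theta=u_1^{k-1}$ and $\gamma=-iu_1^k\psi_j(u_2/u_1)$. Then
$$\gamma+i\theta h-iu_1^k(\psi-\psi_j)(z)=iu_1^k\big(\psi_j(z)-\psi_j(u_2/u_1)\big)+i\theta(u_2-zu_1)\psi'(z).$$
The right side is divisible by $u_2-zu_1$, and $\psi''(0)=1$. So it equals $ah_z$, where $a$ is homogeneous of degree $k-1$ in $u$ and $a(0,u)=\gamma/u_2\ne0$. Lemma~\ref{Mh}(i) gives a field in $\g_{k_{j+1}}\cap\Theta_2$ that is not in $\g+\Theta_k$. Therefore $\beta(k_j)>k_{j+1}\ge F(k_j)$.
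\end{proof}

Our last example shows that Theorem~\ref{main}(i) fails at CR singularities.

\begin{Pro}
Let $S\subset\C^4$ be the real-analytic submanifold given in coordinates $(z,w,p,q)$ by
$$p=zv,\quad q=z\psi(v),\qquad\text{where }v=\bar w+z\bar z^2 .$$
Then $S$ is CR and of finite type where $z\ne0$, but $\beta(k)>F(k)$ for infinitely many $k$.
\end{Pro}

\begin{proof}
Where $z\ne0$, the set $S$ is a holomorphically embedded copy of
$$\{\Re(v-w)=\Re(z\bar z^2),\ \Im(v+w)=\Im(z\bar z^2)\}\subset\C^3 .$$
This rigid submanifold is of finite type, because no nontrivial real combination of the right sides is harmonic.

Let $a\d_z+b\d_w+f\d_p+g\d_q\in\g$. The functions $z,w,v$ are part of a coordinate system on $\cS$. Tangency gives $g=\psi(v)a+\psi'(v)(f-va)$, with all coefficients evaluated at $(z,w,zv,z\psi(v))$. Expand in $z,w$ and use the algebraic independence of $v,\psi,\psi'$. It follows that $zf-pa=0$ in $\C[[z,w,p,q]]$.

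Now let $k=k_j$ and $f=z^{k-1}q-z^k\psi_j(p/z)$. On $\cS$ we have $f=z^k(\psi-\psi_j)(v)$, so $f\d_p\in\g_{k_{j+1}}\cap\Theta_2$. Since $\ord(zf)=k+1$, this field is not in $\g+\Theta_{k+1}$. Hence $\beta(k_j+1)>k_{j+1}\ge F(k_j+1)$.
\end{proof}

\end{document}
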